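\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\CNF}{\mathrm{CNF}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\LK}{\ensuremath{\mathbf{LK}}}
\newcommand{\LKminus}{\ensuremath{\mathbf{LK}^-}}
\newcommand{\LKat}{\ensuremath{\mathbf{LK}^\mathrm{at}}}
\newcommand{\subs}{\leq_\mathrm{ss}}

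\title{On Direct Proofs of Completeness for Maehara Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A valid implication may have many interpolants, and an interpolation algorithm
need not reach all of them. Hetzl and Jalali proved two completeness theorems for
Maehara's algorithm in classical propositional logic: cut-free proofs yield every
pruned interpolant up to subsumption, and proofs with atomic cuts yield every
interpolant up to logical equivalence. We give short direct proofs of both. For the
first, cut-elimination is replaced by a proof search which decomposes the
consequent before the antecedent. This also improves subsumption to inclusion. The
second is obtained by induction on the number of variables of the interpolant. The
same induction shows that interpolation in resolution with weakening is complete.
\end{abstract}

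\noindent\textbf{keywords:} Craig interpolation, Maehara's method, sequent calculus, subsumption, resolution

\section{Introduction}

Craig's theorem~\cite{Craig} provides, for every valid implication $A\to B$, a
formula in the common language which lies between $A$ and $B$. Maehara's
algorithm~\cite{Maehara} computes such an interpolant from a sequent proof, and
different proofs lead to different interpolants. See~\cite{GJK,KWW} for recent
surveys. Since applications often prefer one interpolant to another, it matters
which of them can arise in this way.

This question was posed by Hetzl and Jalali~\cite{HJ}. They showed that cut-free
proofs miss some interpolants, already for $p\land q\to p\lor q$, and they proved
two main positive results. The first, and by far the harder one, says that
cut-free proofs reach every pruned interpolant up to
subsumption~\cite[Section~5]{HJ}. The second says that proofs with atomic cuts reach
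every interpolant up to logical equivalence~\cite[Section~6]{HJ}. Both arguments
translate an auxiliary resolution refutation into a proof with cuts on literals,
and then make the cuts atomic by an interpolant-preserving inversion lemma. The
first one goes on to eliminate these cuts while keeping track of the interpolant.
This needs an invariant called tameness, a normal form for weakenings, a termination
measure, and an analysis of each reduction step. We know of no other proofs of these
theorems.

In this paper we write down the required proofs directly, so that no proof ever has
to be transformed. After fixing notation in Section~\ref{sec.prelim}, we recall in
Section~\ref{sec.decomp} the decomposition of a sequent into atomic sequents. In
Section~\ref{sec.cutfree} we prove the first theorem. The idea is to decompose all of
$B$ before touching $A$. Then the interpolant comes out in conjunctive normal form,
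with one conjunct for each clause of $B$, and a choice of axioms makes each
non-trivial conjunct a clause of the prescribed interpolant. In
Section~\ref{sec.cuts} we prove the second theorem with one figure of three cuts.
In Section~\ref{sec.res} we answer the question of~\cite[Section~3]{HJ} about
resolution with weakening. No result of~\cite{HJ} is used.

The ingredients are classical. Decomposition by invertible rules goes back to
Ketonen~\cite{Ketonen}, see also~\cite[Chapter~3]{NvP}. Reading interpolants off
normal forms is a familiar technique~\cite{KWW}, and Slagle~\cite{Slagle} already
studied interpolants made of clauses derived from the antecedent. The last step of
our proof of Theorem~\ref{thm.cutfree}, in which minimality forces a subclause to
be the whole clause, also occurs in~\cite[Section~5]{HJ}. The figure in
Section~\ref{sec.cuts} realises the Boole--Shannon expansion, which is the
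selector used in interpolation for resolution~\cite{Krajicek,Pudlak}. Atomic cuts
are used in a similar way in Wernhard's simulation of resolution-based interpolation
by clausal tableaux~\cite{Wernhard}. Our contribution is to show that these tools
suffice for the completeness theorems.

\section{Preliminaries}\label{sec.prelim}

\subsection{Formulas and clause sets}

Formulas are built from variables and $\bot$ by $\neg,\land,\lor$, and $\top$ is the
constant true. We write $V(F)$ for the set of variables of $F$ and $\equiv$ for
logical equivalence. An \emph{interpolant} of $A\to B$ is a formula $C$ with
$A\models C$, $C\models B$, and $V(C)\subseteq V(A)\cap V(B)$.

A \emph{literal} $\ell$ is a variable or a negated variable, and $\bar\ell$ is its
complement. A \emph{clause} is a finite set of literals, read disjunctively. It is
\emph{tautological} if it contains a complementary pair; every other clause is false
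under some assignment. A \emph{clause set} is a finite set of clauses, read
conjunctively. Formulas built from literals and constants by $\land$ and $\lor$ are
mapped to equivalent clause sets by
\begin{gather*}
\CNF(\top)=\emptyset,\qquad \CNF(\bot)=\{\emptyset\},\qquad \CNF(\ell)=\{\{\ell\}\},\\
\CNF(F\land G)=\CNF(F)\cup\CNF(G),\\
\CNF(F\lor G)=\{C\cup D : C\in\CNF(F),\ D\in\CNF(G)\}.
\end{gather*}
The result does not depend on the order or bracketing of an iterated conjunction or
disjunction, so we leave these unspecified. We say that $\calC$ \emph{subsumes}
$\calD$, written $\calC\subs\calD$, if each clause of $\calD$ has a subset which
belongs to $\calC$. This holds in particular if $\calD\subseteq\calC$.

\begin{definition}[\cite{HJ}]\label{def.pruned}
A clause set $\calC$ is \emph{pruned} if no variable occurs in it with both signs.
It is a \emph{pruned interpolant} of $A\to B$ if, in addition, it is an interpolant
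of $A\to B$ and $A\not\models C'$ whenever $C'\subsetneq C\in\calC$.
\end{definition}

In~\cite{HJ} the constants $\bot$ and $\top$ (or $\neg\bot$) also count as literals.
This gives no further pruned interpolants: $\top$ is excluded there by definition,
and $\bot$ is excluded by the minimality condition.

\subsection{Sequent calculus and Maehara's algorithm}

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite multisets of formulas. In
semantic statements it stands for the formula $\bigwedge\Gamma\to\bigvee\Delta$.
We use the calculus \LK{} of~\cite{HJ}. It has the axioms $F\seq F$ and $\bot\seq$,
weakening and contraction on both sides, and the rules
\begin{gather*}
\frac{\Gamma\seq\Delta,F}{\neg F,\Gamma\seq\Delta}\qquad
\frac{F,\Gamma\seq\Delta}{\Gamma\seq\Delta,\neg F}\qquad
\frac{F,\Gamma\seq\Delta\quad G,\Gamma\seq\Delta}{F\lor G,\Gamma\seq\Delta}\qquad
\frac{\Gamma\seq\Delta,F\quad \Gamma\seq\Delta,G}{\Gamma\seq\Delta,F\land G}\\[6pt]
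\frac{F_i,\Gamma\seq\Delta}{F_1\land F_2,\Gamma\seq\Delta}\qquad
\frac{\Gamma\seq\Delta,F_i}{\Gamma\seq\Delta,F_1\lor F_2}\qquad
\frac{\Gamma\seq\Delta,F\quad F,\Gamma\seq\Delta}{\Gamma\seq\Delta}\ (\mathrm{cut}).
\end{gather*}
Its cut-free fragment is \LKminus{}, and its fragment with atomic cuts is \LKat{}.

A \emph{split sequent} $\Gamma_1;\Gamma_2\seq\Delta_1;\Delta_2$ consists of a
\emph{left part} $L=(\Gamma_1\seq\Delta_1)$ and a \emph{right part}
$R=(\Gamma_2\seq\Delta_2)$. We write it as $L\mid R$. In a proof of a split
sequent, each inference acts on one part and leaves the other unchanged. As
in~\cite{HJ}, a cut on a variable occurring in both parts may act on either of them.
A proof of $A\to B$ is a proof of $A;\seq;B$, that is, of $(A\seq)\mid(\seq B)$.

\emph{Maehara's algorithm} assigns a formula $\calM(\pi)$, called its interpolant,
to each such proof $\pi$. On the axioms that we need, it is given by
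\[
\begin{array}{c|c|c|c|c|c}
\ p;\seq p;\ &\ \bot;\seq;\ &\ ;p\seq;p\ &\ ;\bot\seq;\ &\ p;\seq;p\ &\ ;p\seq p;\ \\ \hline
\bot&\bot&\top&\top&p&\neg p
\end{array}
\]
A unary inference keeps the interpolant of its premise. A binary inference,
including cut, forms the \emph{disjunction} of the interpolants of its premises if it
acts on the left part, and their \emph{conjunction} if it acts on the right part.

\section{Decomposing one part of a split sequent}\label{sec.decomp}

For a sequent $S=(\Gamma\seq\Delta)$ put $S+p=(\Gamma\seq\Delta,p)$ and
$S+\neg p=(p,\Gamma\seq\Delta)$. Thus $S+\ell\equiv S\lor\ell$.

We call $S$ \emph{atomic} if it contains only variables and $\bot$. An atomic
sequent is valid iff $\bot\in\Gamma$ or some variable occurs in both $\Gamma$ and
$\Delta$. If it is not valid, then it is equivalent to the non-tautological clause
\[
\cl(S)=\{\neg p : p\in\Gamma\}\cup\{p : p\in\Delta\},
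\]
where $p$ ranges over variables. For each $\ell\in\cl(S)$ the sequent $S$ has the
form $S'+\ell$. Applying weakenings to the six axioms above gives:

\begin{observation}\label{obs.ax}
Let $L$ and $R$ be sequents.
\begin{enumerate}
\item If $L$ is atomic and valid, then $L\mid R$ has a cut-free proof with interpolant $\bot$.
\item If $R$ is atomic and valid, then $L\mid R$ has a cut-free proof with interpolant $\top$.
\item For every literal $\ell$, the split sequent $L+\bar\ell\mid R+\ell$ has a cut-free
proof with interpolant~$\ell$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem.decomp}
For every sequent $S$ there are atomic sequents $S_1,\ldots,S_n$, $n\geq1$, called
its \emph{components}, such that $S\equiv S_1\land\cdots\land S_n$ and, for every
sequent $T$:
\begin{enumerate}
\item if each $S_i\mid T$ has a cut-free proof with interpolant $I_i$, then
$S\mid T$ has one with interpolant $I_1\lor\cdots\lor I_n$;
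\item if each $T\mid S_i$ has a cut-free proof with interpolant $I_i$, then
$T\mid S$ has one with interpolant $I_1\land\cdots\land I_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the four rules displayed in the first row above, together with
\[
\frac{F,G,\Gamma\seq\Delta}{F\land G,\Gamma\seq\Delta}
\qquad\text{and}\qquad
\frac{\Gamma\seq\Delta,F,G}{\Gamma\seq\Delta,F\lor G}\,,
\]
each of which abbreviates two unary logical inferences and a contraction. Every
non-atomic sequent is the conclusion of one of these six rules. In each of them the
conclusion is equivalent to the conjunction of the premises and has more connectives
than any premise. Applying them backwards therefore gives a derivation of $S$ from
atomic sequents $S_1,\ldots,S_n$ whose conjunction is equivalent to $S$. Now add $T$
to every sequent of this derivation as the other part. All binary inferences then
act on the left part in~(1) and on the right part in~(2).
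\end{proof}

\section{Pruned interpolants from cut-free proofs}\label{sec.cutfree}

We use prunedness only through the following standard fact.

\begin{lemma}\label{lem.pruned}
If $\calC$ is pruned, $D$ is a non-tautological clause, and $\calC\models D$, then
$C\subseteq D$ for some $C\in\calC$.
\end{lemma}

\begin{proof}
Otherwise choose a literal outside $D$ from each clause of $\calC$. Make the chosen
literals true and the literals of $D$ false. This is possible because the two sets
are disjoint and neither contains a complementary pair. We obtain a model of $\calC$
which falsifies $D$.
\end{proof}

\begin{theorem}\label{thm.cutfree}
For every pruned interpolant $\calC$ of $A\to B$ there is an \LKminus{} proof $\pi$
of $A;\seq;B$ with $\CNF(\calM(\pi))\subseteq\calC$. In particular,
$\calC\subs\CNF(\calM(\pi))$.
\end{theorem}

\begin{proof}
Since $\CNF$ turns conjunctions into unions, by Lemma~\ref{lem.decomp}(2) it
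suffices to find, for each component $R$ of $(\seq B)$, a cut-free proof of
$(A\seq)\mid R$ whose interpolant $I$ satisfies $\CNF(I)\subseteq\calC$. If $R$ is
valid, Observation~\ref{obs.ax}(2) gives $I=\top$ and $\CNF(I)=\emptyset$. So assume
that $R$ is not valid. As $\calC\models B\models\cl(R)$, Lemma~\ref{lem.pruned}
gives a clause $C\in\calC$ with $C\subseteq\cl(R)$.

Let $L_1,\ldots,L_m$ be the components of $(A\seq)$. Thus $A$ is true exactly when
some $L_i$ is false. We give each $L_i\mid R$ a cut-free proof with an interpolant
$I_i$ as follows.
\begin{itemize}
\item If $L_i$ is valid, take $I_i=\bot$ by Observation~\ref{obs.ax}(1).
\item If $L_i$ is not valid, then $\cl(L_i)\cup C$ is tautological, because
$A\models C$ means that $L_i$ and $C$ cannot both be false. Neither $\cl(L_i)$ nor
$C$ is tautological, so there is an $\ell_i\in C\subseteq\cl(R)$ with
$\bar\ell_i\in\cl(L_i)$. Take $I_i=\ell_i$ by Observation~\ref{obs.ax}(3).
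\end{itemize}
By Lemma~\ref{lem.decomp}(1), $(A\seq)\mid R$ has a cut-free proof with interpolant
$I=I_1\lor\cdots\lor I_m$. We have $\CNF(I)=\{C'\}$, where $C'\subseteq C$ is the
set of the chosen $\ell_i$. Every model of $A$ falsifies some $L_i$ and hence
satisfies $\ell_i$. So $A\models C'$, and $C'=C$ by Definition~\ref{def.pruned}.
\end{proof}

\begin{example}
Let $A=(p\land q)\lor(r\land s)$ and $B=(p\lor q\lor r)\land(q\lor r\lor s)$, and
consider the pruned interpolant $\calC=\{\{p,r\},\{q,s\},\{p,s\}\}$. In the
following table the rows are the components of $(\seq B)$ and the last two columns
are the components of $(A\seq)$. Their entries are the chosen literals.
\[
\begin{array}{c|c|cc}
R & C & p,q\seq{} & r,s\seq{}\\ \hline
{}\seq p,q,r & \{p,r\} & p & r\\
{}\seq q,r,s & \{q,s\} & q & s
\end{array}
\]
The resulting proof has the interpolant $(p\lor r)\land(q\lor s)$. The clause
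$\{p,s\}$ is not used.
\end{example}

\section{Arbitrary interpolants from atomic cuts}\label{sec.cuts}

A cut on $p$ derives a part $S$ from $S+p$ and $S+\neg p$. If we cut on $p$ in both
parts, there are four premises. In two of them the parts disagree about $p$, and
these are weakened axioms. In the other two, $p$ can be replaced by a constant in
the interpolant that we are aiming for.

\begin{theorem}\label{thm.cuts}
For every interpolant $C$ of $A\to B$ there is an \LKat{} proof $\pi$ of
$A;\seq;B$ with $\calM(\pi)\equiv C$.
\end{theorem}

\begin{proof}
We show by induction on $|V(C)|$ that $L\mid R$ has an \LKat{} proof with
interpolant equivalent to $C$ whenever
\begin{equation}\label{eq.hyp}
\models L\lor C,\qquad C\models R,\qquad V(C)\subseteq V(L)\cap V(R).
\end{equation}
The theorem is the case $L=(A\seq)$, $R=(\seq B)$.

Let $V(C)=\emptyset$. If $C\equiv\bot$, then $L$ and all its components are valid,
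so Observation~\ref{obs.ax}(1) and Lemma~\ref{lem.decomp}(1) give a proof with
interpolant $\bot\lor\cdots\lor\bot$. If $C\equiv\top$, then $R$ is valid, and we
obtain $\top\land\cdots\land\top$ symmetrically.

Now let $p\in V(C)$, and let $C_0$ and $C_1$ result from $C$ by substituting $\bot$
and $\top$, respectively, for $p$. The triple $L+p$, $R+p$, $C_0$
satisfies~(\ref{eq.hyp}): if $p$ is true then both sequents are true, and if $p$ is
false then the three have the truth values of $L$, $R$, $C$. Likewise $L+\neg p$,
$R+\neg p$, $C_1$ satisfies~(\ref{eq.hyp}). The induction hypothesis gives proofs
with interpolants $I_0\equiv C_0$ and $I_1\equiv C_1$. We combine them by three cuts
on $p$, writing interpolants in brackets:
{\small
\[
\infer{L\mid R\ \ [(I_0\lor p)\land(\neg p\lor I_1)]}{
  \infer{L\mid R{+}p\ \ [I_0\lor p]}{
    L{+}p\mid R{+}p\ \ [I_0]
    &
    L{+}\neg p\mid R{+}p\ \ [p]
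  }
  &
  \infer{L\mid R{+}\neg p\ \ [\neg p\lor I_1]}{
    L{+}p\mid R{+}\neg p\ \ [\neg p]
    &
    L{+}\neg p\mid R{+}\neg p\ \ [I_1]
  }
}
\]}%
The two middle leaves are proved by Observation~\ref{obs.ax}(3). The final
interpolant has the value of $C_0$ if $p$ is false and that of $C_1$ if $p$ is true,
so it is equivalent to $C$.
\end{proof}

This completes the proofs of both theorems. It is noted in~\cite[Section~6]{HJ}
that the construction given there also preserves the shape of an interpolant in
conjunctive normal form. If this is wanted, one can use induction on clauses
instead of variables.

\begin{remark}
If a clause set $\calC$ satisfies~(\ref{eq.hyp}) in place of $C$, then $L\mid R$
has an \LKat{} proof $\pi$ with $\CNF(\calM(\pi))=\calC$. For $\calC=\emptyset$ the
sequent $R$ is valid and we argue as above. Otherwise let
$D=\{\ell_1,\ldots,\ell_k\}$ be a longest clause of $\calC$, let
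$\calC'=\calC\setminus\{D\}$, and write $S+D$ for $S+\ell_1+\cdots+\ell_k$. With
weakenings and $k$ atomic cuts, any part $S$ is derivable from $S+D$ and
$S+\bar\ell_1,\ldots,S+\bar\ell_k$.

Apply this first to the left part of $L\mid R+D$, as in~\cite[Section~6]{HJ}. As $L+D$ is
valid, the premises have proofs with interpolants $\bot\lor\cdots\lor\bot$ and
$\ell_1,\ldots,\ell_k$, so we obtain the clause set $\{D\}$. Then apply it to the
right part of $L\mid R$. The first premise has just been proved. As
$\calC'\models R+\bar\ell_i$, each of the other premises yields $\calC'$ by
induction on $|\calC|$. In total we obtain $\{D\}\cup\calC'=\calC$, also for $k=0$,
where $\calC'$ is empty.
\end{remark}

\section{A remark on resolution with weakening}\label{sec.res}

Let $\calA$ and $\calB$ be clause sets. Resolution with weakening derives $D\cup E$
from $D\cup\{p\}$ and $E\cup\{\neg p\}$, and also from $D$ alone. The standard
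algorithm~\cite{Krajicek,Pudlak}, as extended to weakening in~\cite{HJ}, labels
initial clauses taken from $\calA$ with $\bot$ and those taken from $\calB$ with
$\top$. Weakening keeps the label. If $D\cup\{p\}$ has label $I$ and
$E\cup\{\neg p\}$ has label $J$, then the resolvent gets $I\lor J$ if $p$ occurs
only in $\calA$, $I\land J$ if $p$ occurs only in $\calB$, and
$(p\lor I)\land(\neg p\lor J)$ if $p$ occurs in both. The output is the label of the
empty clause.

\begin{theorem}
For every interpolant $C$ of $\calA\to\neg\calB$ there is a refutation of
$\calA\cup\calB$ in resolution with weakening whose output is equivalent to $C$.
\end{theorem}

\begin{proof}
Let $V(C)=\{p_1,\ldots,p_n\}$. For an assignment $\alpha$ to $p_1,\ldots,p_k$, let
$D_\alpha$ consist of the $k$ literals which $\alpha$ makes false, and let $C_\alpha$
be $C$ with the values of $\alpha$ substituted. By downward induction on $k$ we
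derive $D_\alpha$ with a label equivalent to $C_\alpha$. The case $k=0$ is the
theorem.

Let $k=n$ and $C_\alpha\equiv\bot$. Then $\calA\models D_\alpha$. Delete from
$\calA$ the clauses satisfied by $\alpha$, and from the remaining clauses the
literals of $D_\alpha$. The result is unsatisfiable and hence has a resolution
refutation. Restoring the deleted literals and weakening gives a derivation of
$D_\alpha$ from $\calA$. Its initial labels are all $\bot$, so all its labels are
equivalent to $\bot$. If $C_\alpha\equiv\top$, we use $\calB$ and $\top$ in the
same way.

For $k<n$, let $\alpha0$ and $\alpha1$ extend $\alpha$ by making $p=p_{k+1}$ false
and true, respectively. Resolving $D_{\alpha0}=D_\alpha\cup\{p\}$ with
$D_{\alpha1}=D_\alpha\cup\{\neg p\}$ gives $D_\alpha$ with a label equivalent to
$(p\lor C_{\alpha0})\land(\neg p\lor C_{\alpha1})\equiv C_\alpha$.
\end{proof}

\section{Conclusion}

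Both completeness theorems for Maehara's algorithm in classical propositional logic
follow from explicit constructions. Without cuts, the order of decomposition fixes
the shape of the interpolant, and the choice of axioms fixes its clauses. With atomic
cuts, or with weakening in resolution, a proof can follow the truth table of any
interpolant.

We have not treated the modal and first-order results of~\cite{HJ}, and we have
made no attempt to keep proofs small: our constructions may take exponentially many
steps. This suggests a quantitative version of the problem.

\begin{question}
Given an interpolant $C$ of $A\to B$ and \LKat{} proofs of $A\seq C$ and $C\seq B$,
is there always an \LKat{} proof of $A;\seq;B$, of size polynomial in the given
proofs, whose interpolant is equivalent to $C$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Craig}
W.~Craig. Three uses of the Herbrand--Gentzen theorem in relating model theory and
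proof theory. \emph{Journal of Symbolic Logic} 22(3):269--285, 1957.

\bibitem{GJK}
I.~van der Giessen, R.~Jalali, and R.~Kuznets. Interpolation in proof theory.
arXiv:2602.16318, 2026.

\bibitem{HJ}
S.~Hetzl and R.~Jalali. On the completeness of interpolation algorithms. In
\emph{Proceedings of LICS 2024}, pages 45:1--45:13. ACM, 2024. Section numbers refer
to arXiv:2402.02829.

\bibitem{Ketonen}
O.~Ketonen. Untersuchungen zum Pr\"adikatenkalk\"ul. \emph{Annales Academiae
Scientiarum Fennicae, Series A.I} 23, 1944.

\bibitem{KWW}
P.~Koopmann, C.~Wernhard, and F.~Wolter. Interpolation in classical propositional
logic. arXiv:2508.11449, 2025.

\bibitem{Krajicek}
J.~Kraj\'{\i}\v{c}ek. Interpolation theorems, lower bounds for proof systems, and
independence results for bounded arithmetic. \emph{Journal of Symbolic Logic}
62(2):457--486, 1997.

\bibitem{Maehara}
S.~Maehara. On the interpolation theorem of Craig (in Japanese). \emph{S\=ugaku}
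12:235--237, 1960/61.

\bibitem{NvP}
S.~Negri and J.~von Plato. \emph{Structural Proof Theory}. Cambridge University
Press, 2001.

\bibitem{Pudlak}
P.~Pudl\'ak. Lower bounds for resolution and cutting plane proofs and monotone
computations. \emph{Journal of Symbolic Logic} 62(3):981--998, 1997.

\bibitem{Slagle}
J.~R.~Slagle. Interpolation theorems for resolution in lower predicate calculus.
\emph{Journal of the ACM} 17(3):535--542, 1970.

\bibitem{Wernhard}
C.~Wernhard. Craig interpolation with clausal first-order tableaux. \emph{Journal of
Automated Reasoning} 65:647--690, 2021. arXiv:2008.03489.

\end{thebibliography}

\end{document}
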